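# A half-page proof of the Łuczak–Thomassé paired VC-dimension theorem, with a polynomial bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Thomassé proved that the chromatic number of a paired hypergraph is bounded in terms of its fractional transversality $\tau^*$ and its paired VC-dimension $d$. We give a half-page proof that uses only maximal choices and two terms of inclusion–exclusion. It yields $\chi\le (d+1)^2\lceil 2\tau^*\rceil^{4^d}$. This answers their question about polynomial bounds: the bound can be polynomial in $\tau^*$ for every fixed $d$, and Kneser graphs show that it cannot be polynomial in $d$.

## 1. Introduction

Let $G$ be a finite simple graph in which every vertex $x$ carries a nonempty subset $A_x$ of a finite set $V$. The *cells* of $k$ edges $a_1b_1,\dots,a_kb_k$ are the $2^k$ sets
$$A_{z_1}\cap\dots\cap A_{z_k},\qquad z_i\in\{a_i,b_i\},$$
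listed with multiplicity. For $k=0$ the only cell is $V$. The edges are *shattered* if all their cells are nonempty. The *paired VC-dimension* is the largest size of a shattered set of edges.

The *fractional transversality* $\tau^*$ is the least total weight of a nonnegative weighting of $V$ that gives every $A_x$ weight at least $1$.

When the sets $A_x$ are distinct, this structure is a *paired hypergraph* in the sense of Łuczak and Thomassé. Their central theorem [5, Theorem 5] says that $\chi(G)$ is bounded by a function of $\tau^*$ and the paired VC-dimension. They remark that the shattered edges can be taken to form a matching. We prove this stronger form, with an explicit bound.

**Theorem 1.** *If no matching of more than $d$ edges is shattered, then, with $n=\lceil 2\tau^*\rceil$,*
$$\chi(G)\le\sum_{k=0}^{d}(2k+1)\,n^{4^k}\le (d+1)^2\,n^{4^d}.$$
*In particular, this holds if the paired VC-dimension is $d$.*

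### Previous proofs

The proof in [5] is a density-increment argument. It builds a "booster tree" of restricted hypergraphs, equalises the sizes of the hyperedges, and treats pairs with large overlap separately. It then extracts approximately independent pairs while controlling the errors. No explicit bound is stated, and the authors write: "We do not even know if polynomial bound is achievable."

Balogh, Butterfield, Hu, Lenz and Mubayi [2] extended the method to hypergraphs. Allen, Böttcher, Griffiths, Kohayakawa and Morris [1, Section 6] proved a counting version, again with booster trees, and used it to determine the chromatic threshold of every graph.

Recently Gishboliner and Wei [3] gave a new proof of the characterisation of graphs with chromatic threshold zero, and extended it to hypergraphs. They apply the Frieze–Kannan regularity lemma to auxiliary hypergraphs whose vertices are tuples.

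### What is new

Section 2 contains the entire proof of Theorem 1. It has no density increment, regularity lemma, induction or error terms, and it needs no special treatment of overlaps. Like [3], it works with tuples. It also uses the classical fact that among many events of large probability, some two have a large intersection.

The new idea is to let each vertex choose its own largest matching, and to encode that choice as a single product set. Any edge between two vertices whose product sets substantially meet that of $x$ must touch the matching of $x$, since otherwise it would extend it.

The remaining sections are supplements.

- Section 3 shows that the bound must be at least exponential in $d$.
- Section 4 recovers the main application in [5], the gap between the chromatic thresholds $0$ and $1/3$.
- Section 5 runs the same proof with trees in place of edges. This gives a short proof that near-acyclic graphs have chromatic threshold zero [1, 3], with a polynomial bound.

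To my knowledge, the polynomial bounds in Theorems 1 and 4 are new.

## 2. Proof of Theorem 1

Dividing an optimal weighting by $\tau^*$ gives a probability measure $\mu$ on $V$ with $\mu(A_x)\ge 2/n$ for all $x$. We also write $\mu$ for the product measure on any power of $V$. Put $m_k=n^{4^k}$.

For a vertex $x$ and a $k$-edge matching $M$ with cells $C_1,\dots,C_{2^k}$, listed in any fixed order, define the box
$$B(x,M)=(A_x\cap C_1)\times\dots\times(A_x\cap C_{2^k})\ \subseteq\ A_x^{2^k}.$$
Call $M$ *heavy at $x$* if $\mu(B(x,M))\ge 2/m_k$. The empty matching is heavy at every vertex. A heavy matching is shattered, so it has at most $d$ edges.

For each vertex $x$, choose a largest matching $M_x$ that is heavy at $x$, and put $B_x=B(x,M_x)$. The sets $X_k=\{x:|M_x|=k\}$, for $0\le k\le d$, partition $V(G)$. Fix $k$ and write $m=m_k$. It suffices to colour $X_k$ with $(2k+1)m$ colours.

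For $x\in X_k$, let
$$U_x=\{a\in X_k:\ \mu(B_x\cap B_a)\ge 2/m^2\},$$
and note that $x\in U_x$.

**(a) Fewer than $m$ of the sets $U_x$ cover $X_k$.** Take a maximal set $R\subseteq X_k$ whose boxes pairwise intersect in measure less than $2/m^2$. By maximality, the sets $U_x$ with $x\in R$ cover $X_k$. Moreover $|R|<m$, because the union of $m$ such boxes would have measure at least
$$m\cdot\frac2m-\binom m2\frac{2}{m^2}>1.$$

**(b) Each $U_x$ is $(2k+1)$-colourable.** Since $M_x$ has $2k$ vertices, it suffices to show that $U_x\setminus V(M_x)$ is stable. Suppose it contains an edge $ab$. The cells of the matching $M_x+ab$ are the cells of $M_x$ intersected with $A_a$ or with $A_b$. So, up to the order of the coordinates,
$$B(x,M_x+ab)=\bigl(B_x\cap A_a^{2^k}\bigr)\times\bigl(B_x\cap A_b^{2^k}\bigr)\ \supseteq\ (B_x\cap B_a)\times(B_x\cap B_b).$$
The right side has measure at least $4/m^4\ge 2/m_{k+1}$. Thus $M_x+ab$ is heavy at $x$, contrary to the choice of $M_x$.

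Together, (a) and (b) colour $X_k$ with at most $(2k+1)m$ colours. ∎

## 3. The dependence on the dimension

**Proposition 2.** *For all integers $t\ge2$ and $d\ge1$, there is a paired hypergraph with $\tau^*=t$, paired VC-dimension at most $d$, and $\chi(G)=(t-2)(2^d-1)+2$.*

*Proof.* Put $s=2^d-1$. Let $G$ be the Kneser graph whose vertices are the $s$-subsets of a set $V$ of size $ts$, two being adjacent when they are disjoint. Put $A_x=x$. Lovász's theorem [4] states that this graph has chromatic number $ts-2s+2$.

The constant weighting $1/s$ shows that $\tau^*\le t$, and a partition of $V$ into $s$-sets shows that $\tau^*\ge t$.

The cells of any $d+1$ edges are pairwise disjoint, and $2^d$ of them lie in the set $A_{a_1}$, which has only $2^d-1$ elements. So one of the cells is empty. ∎

Taking $t=3$ rules out any bound polynomial in both $\tau^*$ and $d$. Kneser graphs play a similar role for weak $\varepsilon$-nets in [7]. For fixed $\tau^*$, a gap remains between this exponential lower bound and the doubly exponential upper bound of Theorem 1.

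## 4. The gap between 0 and 1/3

A graph is *near bipartite* if it is triangle-free and has a stable set whose removal leaves maximum degree at most one. A graph $G$ is *$H$-hom-free* if there is no homomorphism $H\to G$. We write $|G|$ for the number of vertices of $G$.

For completeness we deduce [5, Theorem 7]. The construction in (ii) is the Borsuk–Hajnal graph of [5] and is not new.

**Corollary 3.** *Let $H$ be a graph.*

*(i) If $H$ has a homomorphism to a near bipartite graph, then $H$-hom-free graphs $G$ of minimum degree at least $c|G|$, where $c>0$, have chromatic number bounded by a polynomial in $1/c$.*

*(ii) Otherwise, their chromatic number is unbounded for every $c<1/3$.*

*Proof.* (i) Let $H'$ be the near bipartite graph and $S$ its stable set. By enlarging $H'$, we may assume that $H'-S$ consists of $r\ge1$ disjoint edges. Each vertex of $S$ is adjacent to at most one end of each of them.

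In $G$, let $A_x$ be the neighbourhood of $x$, so that $\tau^*\le 1/c$. A shattered matching of $r$ edges would give a homomorphism $H'\to G$: map $H'-S$ onto the matching, and map each vertex of $S$ into a suitable cell. So Theorem 1 applies with $d=r-1$.

(ii) We use the Borsuk–Ulam theorem in the following form [6, Theorem 2.1.1]: if $q+1$ open sets cover the sphere $S^q\subset\mathbb R^{q+1}$, then one of them contains two antipodal points.

Let $h=|H|$ and $L>q\ge 1$. Choose $y_1,\dots,y_L\in S^q$ so that any $q+1$ of them are linearly independent. Each $x\in S^q$ is orthogonal to at most $q$ of them. By compactness there is $\delta\in(0,1)$ such that each $x\in S^q$ satisfies $\langle x,y\rangle>\delta$ for at least $L-q$ of the $2L$ points $y=\pm y_i$.

Let $X\subset S^q$ be a finite set such that the open balls of radius $\delta/(2h)$ about its points cover $S^q$. Let $Y$ consist of $t$ copies of each point $\pm y_i$, and let $Z$ consist of $Lt$ further vertices. Define $G$ on the disjoint union of $X$, $Y$ and $Z$ by joining

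- $x,x'\in X$ when $\|x+x'\|<\delta/h$;
- $x\in X$ and $y\in Y$ when $\langle x,y\rangle>\delta$;
- every vertex of $Y$ to every vertex of $Z$.

Given a colouring of $X$ with $q+1$ colours, apply Borsuk–Ulam to the unions of the balls of each colour. This gives a monochromatic edge, so $\chi(G)\ge q+2$. The minimum degree is at least $(L-q)t$, and $|G|=3Lt+|X|$. Their ratio exceeds $c$ if we take first $L$ and then $t$ large enough.

If $x,x'$ are the ends of a walk in $X$ of odd length at most $h$, then an alternating sum along the walk gives $\|x+x'\|<\delta$. Hence $x\ne x'$, and they have no common neighbour in $Y$.

So for any set $W$ of at most $h$ vertices, $G[W\setminus Y]$ is bipartite, and no vertex of $Y$ has neighbours on both sides of one of its components. Identifying each side of each component to a single vertex maps $G[W]$ to a near bipartite graph. Therefore $G$ is $H$-hom-free. ∎

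## 5. Trees in place of edges

A graph $H$ is *near-acyclic* if it has a stable set $S$ such that $H-S$ is a forest and no vertex of $S$ has neighbours in both colour classes of a component of $H-S$. Every near bipartite graph is near-acyclic. The qualitative form of the next theorem contains [5, Theorem 9]. It was conjectured in [5], proved in [1], and reproved in [3].

**Theorem 4.** *For every near-acyclic graph $H$ there is a constant $K$ with the following property. If $0<c\le1$, and $G$ has minimum degree at least $c|G|$ and no subgraph isomorphic to $H$, then $\chi(G)\le(2/c)^K$.*

The only extra ingredient is an averaged form of the standard argument that prunes low degrees and then embeds a tree greedily.

**Lemma 5.** *Let $T$ be a tree with colour classes $T^0,T^1$ and $2\le|T|\le h$, and let $0<p\le1$. Let $F$ be a nonempty graph of minimum degree at least $8h/p$. Suppose each vertex $a$ of $F$ carries an event $E_a$ in a finite probability space $(\Omega,\mu)$, with $\mu(E_a)^2\ge p$. Then $F$ contains a copy of $T$ with*
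$$\mu\Bigl(\bigcap_{a\in T^0}E_a\Bigr)\,\mu\Bigl(\bigcap_{b\in T^1}E_b\Bigr)\ge (p/8)^{h-1}.$$

*Proof.* Choose $u,v\in\Omega$ independently according to $\mu$. Form a digraph containing the arc $(a,b)$ whenever $ab$ is an edge of $F$, $u\in E_a$ and $v\in E_b$. The expected number of arcs is at least $2p\,e(F)$.

As long as some vertex $a$ has positive outdegree less than $(p/4)\deg_F(a)$, delete all its outgoing arcs. Treat indegrees in the same way, and continue until neither rule applies. This deletes at most $p\,e(F)$ arcs. So one of the $2e(F)$ possible arcs is present at the end with probability at least $p/2$.

Orient $T$ from $T^0$ to $T^1$. Embed one of its edges on that arc, and extend the embedding one leaf at a time. Let $Q$ be the event that all arcs used so far are present in the pruned digraph.

Suppose the next leaf is to be attached at $a$. On $Q$, the vertex $a$ already has an arc in the required direction, so it has at least $(p/4)\deg_F(a)$ of them. At least
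$$(p/4)\deg_F(a)-h\ge(p/8)\deg_F(a)$$
of these join $a$ to unused vertices. By averaging over the neighbours of $a$, some extension retains at least a fraction $p/8$ of the probability of $Q$.

At the end, $Q$ has probability at least $(p/8)^{h-1}$. It implies that $u\in E_a$ for all $a\in T^0$ and $v\in E_b$ for all $b\in T^1$. ∎

*Proof of Theorem 4.* By enlarging $H$, we may assume that $H-S$ has components $T_1,\dots,T_r$, where $r\ge1$ and each component contains an edge. Put $h=|H|$. Let $A_x$ be the neighbourhood of $x$ in $G$, let $\mu$ be uniform on $V(G)$, and now set
$$m_0=\lceil2/c\rceil,\qquad m_{k+1}=(2m_k^4)^h.$$

In Section 2, replace a $k$-edge matching by a sequence $M$ of vertex-disjoint copies of $T_1,\dots,T_k$, where $0\le k\le r$. Its $2^k$ cells are obtained by choosing one colour class of each copy and taking the common neighbourhood of all chosen vertices. Define boxes, heaviness, $M_x$, $B_x$, $X_k$ and $U_x$ as before.

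Fix $k<r$ and write $m=m_k$. Step (a) is unchanged. For step (b), suppose that $G[U_x\setminus V(M_x)]$ has a subgraph of minimum degree at least $2hm^4$. Apply Lemma 5 to it with $T=T_{k+1}$, $E_a=B_x\cap B_a$ and $p=4/m^4$, and append the resulting copy to $M_x$.

Since $B_a\subseteq A_a^{2^k}$, the new box at $x$ contains, up to the order of coordinates,
$$\bigcap_{a\in T^0}E_a\times\bigcap_{b\in T^1}E_b.$$
This set has measure at least $(2m^4)^{-(h-1)}\ge2/m_{k+1}$, contrary to the choice of $M_x$. Hence $U_x\setminus V(M_x)$ can be coloured greedily with $2hm^4$ colours, and
$$\chi(G[X_k])\le m(2hm^4+h)\le 3hm_k^5 .$$

If $|G|<hm_r$, then $\chi(G)<hm_r$. Otherwise $X_r$ is empty. Indeed, if $x\in X_r$, then every cell of $M_x$ has at least $2|G|/m_r\ge 2h$ vertices. We could then place the vertices of $S$ one by one at unused vertices of suitable cells, obtaining a copy of $H$.

In either case,
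$$\chi(G)\le \max\Bigl\{hm_r,\ \sum_{k<r}3hm_k^5\Bigr\}.$$
This is bounded by a polynomial in $m_0$ that depends only on $H$. Since $2/c\ge2$, it is at most $(2/c)^K$ for some $K=K(H)$. ∎
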